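\documentclass[11pt]{article}
\usepackage[left=1in, right=1in, top=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\on}[1]{\operatorname{#1}}
\newcommand{\tr}{\on{tr}}
\newcommand{\tw}{\on{tw}}
\newcommand{\eps}{\epsilon}
\newcommand{\rep}{\mc{R}}
\newcommand{\st}{\mathfrak{T}}

\title{Supermoduli space has no tame projection\\ and no global picture-changing gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

Setting the odd coordinates of a supermanifold $X$ equal to zero leaves an ordinary manifold $X_{bos}\subset X$. A \emph{projection} is a retraction $X\to X_{bos}$. It allows an integral over $X$ to be done in two steps, odd variables first. Superstring amplitudes are integrals over the supermoduli spaces $\mathfrak M_{g,n_S,n_R}$ of super Riemann surfaces of genus $g$ with $n_S$ Neveu--Schwarz (NS) and $n_R$ Ramond punctures, so one would like to write down a projection for these. A holomorphic one underlies the two-loop computations of D'Hoker and Phong \cite{DP}. Donagi and Witten \cite{DW} proved that $\mathfrak M_g$ has no holomorphic projection for $g\ge5$, and Donagi and Ott \cite{DO} proved the same for $\mathfrak M_{g,0,2r}$ with $g\ge 5r+1\ge 6$. The unpunctured case is now settled for all $g\ge3$ \cite{DN,CDN}; see \cite{CN} for the compactified spaces.

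Two other ways of integrating out the odd moduli make no use of holomorphy, and these theorems do not apply to them. One is hyperbolic geometry, and the other is the insertion of picture-changing operators (PCOs). We prove that each meets a global obstruction of its own, with any number of punctures of either kind.

In the hyperbolic approach \cite{CR,PZ,StW}, supermoduli space is the quotient by the mapping class group of super Teichm\"uller space $\st_{g,n_S,n_R}$, a space of representations in $OSp(1|2)$. This space has global coordinates, such as super $\lambda$-lengths or Fenchel--Nielsen coordinates, and the mapping class group acts on them by elementary formulas. Smooth equivariant projections exist, and one may hope that one of them is elementary too. We call a projection \emph{tame} if its terms quadratic in the odd variables are definable in an o-minimal structure. This includes rational and real algebraic projections, and all those given by finite real formulas in algebraic operations, $\exp$, $\log$, $\arctan$, polylogarithms and case distinctions.

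\begin{theorem}\label{main}
Let $2g-2+n_S+n_R>0$. Fix a spin structure, and let $\Gamma$ be a subgroup of finite index in its stabilizer in the mapping class group. Then $\st_{g,n_S,n_R}$ has a tame $\Gamma$-equivariant projection if and only if
\[(g,n_S,n_R)=(0,3,0),\quad (0,1,2)\quad\text{or}\quad(0,0,4).\]
\end{theorem}

The three exceptions have no even moduli or no odd moduli. So the obstruction is already present in genus $0$, $1$ and $2$. In particular, the super Ptolemy relations of Penner and Zeitlin cannot be turned into the classical ones by a tame equivariant change of the even variables (Corollary \ref{ptolemy}). An infinite sum does suffice: Proposition \ref{series} gives an explicit equivariant projection in every case, in terms of a series over simple closed geodesics.

In the second approach \cite{FMS}, one chooses a divisor on each spin curve and places the gravitino, or equivalently the PCOs, along it. We call a continuous choice of this divisor over the whole moduli space a \emph{PCO gauge}. The points of the divisor are unordered, they may collide, and they may depend on a level structure. The gauge breaks down where a certain theta function vanishes, and this is called a \emph{spurious singularity} \cite{VV}, \cite[Section 3.6.2]{Wi}.

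\begin{theorem}\label{pco}
Let $g\ge3$. For all $n_S,n_R$ and all picture numbers, every PCO gauge on a component of spin moduli space has a spurious singularity. More precisely, if $k\le g/3$, then any $k$ PCO gauges have a spurious singularity in common.
\end{theorem}

The bound $g\ge 3$ is sharp (Example \ref{genustwo}). Global problems with the choice of gauge were discussed in \cite{AMS}, and the expectation that no good global choice exists motivates the vertical integration of Sen and Witten \cite{Sen,SW}; it is stated, for instance, in \cite[Section 4.6]{MP}. The closest theorem we know is that of Chen and Salter \cite{CS}: on unpunctured curves of genus $g\ge4$ one cannot choose even a single point continuously, on any finite cover of moduli space. With a puncture present, continuous choices do exist, and the obstruction in Theorem \ref{pco} comes from the spurious singularities themselves.

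The proof of Theorem \ref{main} has three steps. An even power of a Dehn twist lies on a flow, and a tame equivariant projection has to commute with the whole flow (Lemma \ref{A}). A projection commuting with the flows of two crossing curves has to preserve their super lengths (Lemma \ref{B}). This is a transcendence argument. Finally, super lengths vary along the flows in a way that ordinary lengths cannot (Lemma \ref{C}). The idea of passing from Dehn twists to twist flows is Goldman's \cite{Go86,Go97}, and invariant geometric structures on an ordinary character variety were studied by Cantat and Loray \cite{CL}. Nilpotent corrections to the trace identities of a punctured torus, like the one in Lemma \ref{C}, appear in \cite{HPZ}.

For Theorem \ref{pco} we use a theorem of Hain \cite{Ha} to find the class of the spurious locus of an arbitrary gauge on a suitable family of curves. It is $(\frac12-6x^2)\lambda$, where $\lambda$ is the Hodge class and $x$ is a rational number, and this cannot be zero.

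We should be clear about the scope of these results. They do not add to what is known about holomorphic projections. Theorem \ref{main} does not exclude formulas that involve periodic functions, or that are given only on a fundamental domain. Theorem \ref{pco} does not exclude prescriptions given patch by patch, and we do not prove it on arbitrary finite covers of moduli space.

Section \ref{tame} recalls what we need about supermanifolds and o-minimal structures, and Section \ref{teich} sets up super Teichm\"uller space. Twist flows are the subject of Section \ref{flows}. Theorem \ref{main} is proved in Section \ref{proj}, and Theorem \ref{pco} in Section \ref{gauges}, which can be read independently. The transcendence statement is in the appendix.

\section{Preliminaries: Points of supermanifolds and tame functions}\label{tame}

\noindent\emph{Points with two odd parameters.} Until Section \ref{gauges}, supermanifolds are real and smooth. Let $\Lambda=\R[\xi,\eta]$ be the Grassmann algebra on two odd generators, and put
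\[\eps=\xi\eta,\qquad \Lambda_+=\R\oplus\R\eps,\qquad \Lambda_-=\R\xi\oplus\R\eta .\]
Thus $\eps^2=0$ and $\eps\Lambda_-=0$. The \emph{body} of an object over $\Lambda$ is its reduction modulo $\xi,\eta$.

In local coordinates $(x|\theta)$ on a supermanifold $X$, a $\Lambda$-point has the form $(x+\eps x'\,|\,\xi b+\eta b')$, with $x,x',b,b'$ real. An even function $f=f_0+\sum_{i<j}f_{ij}\theta_i\theta_j+\cdots$ takes there the value
\begin{equation}\label{value}
f_0(x)+\eps\Big(df_0(x')+\sum_{i<j}f_{ij}(x)(b_ib_j'-b_jb_i')\Big).
\end{equation}
So $X(\Lambda)$ is an ordinary manifold whose tangent spaces are $\Lambda_+$-modules, and $f:X(\Lambda)\to\Lambda_+$ is smooth with $\Lambda_+$-linear differential. Any two odd tangent vectors $b,b'$ at a point of $X_{bos}$ occur in some $\Lambda$-point. If $X$ is an ordinary manifold, then $X(\Lambda)$ is its tangent bundle.
\medskip

\noindent\emph{Tame functions.} An \emph{o-minimal structure} is a collection of subsets of the spaces $\R^N$, called definable, which contains the semialgebraic sets, is closed under Boolean operations, products and coordinate projections, and contains no subsets of $\R$ other than finite unions of points and intervals \cite{vdD}. A map is definable if its graph is. We use one nontrivial fact, due to Speissegger \cite{Sp}: every o-minimal structure is contained in an o-minimal structure, its Pfaffian closure, in which $\exp$ is definable.

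\begin{example}\normalfont
In the Pfaffian closure of the semialgebraic sets, antiderivatives of continuous definable functions on intervals are definable. So this one structure contains $\exp$, $\log$, $\arctan$, the real polylogarithms, and everything obtained from them by finitely many compositions, algebraic operations and case distinctions.
\end{example}

\begin{lemma}\label{periodic}
A nonempty definable subset $S\subset\R$ that is invariant under a nonzero translation is all of $\R$.
\end{lemma}

\begin{proof}
It is unbounded above, so it contains a half line, and with it all translates of that half line by multiples of the period.
\end{proof}

\section{Preliminaries: $OSp(1|2)$, super Teichm\"uller space and its punctures}\label{teich}

\subsection{The supergroup}

Let $V=\R^2$, with the form $\langle v,w\rangle=v_1w_2-v_2w_1$, and write $v^\flat$ for the row vector $\langle v,\cdot\rangle$. We realize $G=OSp(1|2)$ by supermatrices with diagonal blocks of sizes $2$ and $1$, and we identify $A\in SL_2$ with $\on{diag}(A,1)$. For $u\in V\otimes\Lambda_-$ put
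\[ e(u)=\exp\begin{pmatrix}0&u\\u^\flat&0\end{pmatrix}.\]
Each element of $G(\Lambda)$ is uniquely of the form
\begin{equation}\label{element}
e(u)A=\begin{pmatrix}(1-\frac12u_1u_2)A&u\\u^\flat A&1+u_1u_2\end{pmatrix},\qquad A\in SL_2(\Lambda_+).
\end{equation}
We call $u$ its \emph{odd part}. The odd part of the product $e(u)A\,e(u')A'$ is $u+Au'$. The function
\[t=\on{str}+1,\qquad\text{where}\quad\on{str}\begin{pmatrix}A&*\\ *&d\end{pmatrix}=\tr A-d,\]
is invariant under conjugation and restricts to the usual trace on $SL_2$.
\medskip

\noindent\emph{Hyperbolic elements.} Suppose that the body of $M=e(u)A$ is hyperbolic. Conjugation by $e((A-1)^{-1}u)$ removes the odd part, and the result can be diagonalized in $SL_2(\Lambda_+)$. Hence
\begin{equation}\label{spectral}
M=\pm\big(e^{\ell/2}\Pi_++e^{-\ell/2}\Pi_-\big)+\Pi_0,\qquad t(M)=\pm2\cosh(\ell/2),
\end{equation}
where the \emph{super length} $\ell\in\Lambda_+$ has positive body and $\Pi_+,\Pi_-,\Pi_0$ are the spectral projectors of $M$. The three eigenvalues have distinct bodies. By Lagrange interpolation, the projectors are therefore smooth functions of $M$ with $\Lambda_+$-linear differentials. For $\tau\in\Lambda_+$ put
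\begin{equation}\label{a}
a_M(\tau)=z\Pi_++z^{-1}\Pi_-+\Pi_0,\qquad z=e^{\tau/2}.
\end{equation}
This element of $G(\Lambda)$ commutes with $M$, and $a_M(2\ell)=M^2$.

\subsection{Super Teichm\"uller space}

Let $\Sigma$ be an oriented surface of genus $g$ with $n=n_S+n_R$ punctures, and let
\[\pi=\langle a_1,b_1,\dots,a_g,b_g,c_1,\dots,c_n\mid [a_1,b_1]\cdots[a_g,b_g]\,c_1\cdots c_n=1\rangle\]
be its fundamental group. Let $T$ be its Teichm\"uller space of complete hyperbolic metrics of finite area. A spin structure lifts the holonomy of each metric to a representation $\rho_0:\pi\to SL_2(\R)$. The $j$th puncture is NS if $\tr\rho_0(c_j)=-2$, and Ramond if $\tr\rho_0(c_j)=2$. The number $n_R$ is even. The subspace
\[V_j=(\rho_0(c_j)-1)V\]
is all of $V$ at an NS puncture. At a Ramond puncture it is the line fixed by $\rho_0(c_j)$, and different punctures give different lines.

Fix the spin structure. Let $\mc C_j$ be the conjugacy class of $\rho_0(c_j)$ in $G$. The relation of $\pi$ defines a morphism $G^{2g}\times\prod\mc C_j\to G$. It is a submersion at $\rho_0$, because the cokernel of its differential is the space of coinvariants of $\pi$ in $\mathfrak{sl}_2\oplus V$, which is zero. Let $\rep$ be the component of the fiber over $1$ that contains $\rho_0$. It is a supermanifold, and its real points are the lifted holonomies. \emph{Super Teichm\"uller space} is
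\[\st_{g,n_S,n_R}=\rep/G,\qquad\text{of dimension }\ (6g-6+2n\,|\,4g-4+2n_S+n_R).\]
Here $-1\in SL_2(\R)$ acts by the sign change of the odd variables. At a Ramond puncture, fixing the conjugacy class is the constraint considered in \cite{IPZ}.

The set $\rep(\Lambda)$ is a semialgebraic set of homomorphisms $\rho:\pi\to G(\Lambda)$. The odd parts of the matrices $\rho(\gamma)$ form a cocycle for the body $\rho_0$, with values in $V\otimes\Lambda_-$. The odd tangent space of $\rep$ at $\rho_0$ consists of the \emph{parabolic} cocycles, that is, the maps $u:\pi\to V$ with
\[u(\gamma\gamma')=u(\gamma)+\rho_0(\gamma)u(\gamma'),\qquad u(c_j)\in V_j .\]
So for any two parabolic cocycles $u,u'$ there is a point of $\rep(\Lambda)$ with body $\rho_0$ and odd part $\xi u+\eta u'$.

We call $\sigma\in\rep(\Lambda)$ \emph{classical} if it takes values in $SL_2(\Lambda_+)$. The points of $T(\Lambda)$ are the conjugacy classes of classical representations. We write $t_\gamma(\rho)=t(\rho(\gamma))$, and $\ell_\gamma(\rho)$ for the super length when $\rho_0(\gamma)$ is hyperbolic. The usual trace function on $T$ is denoted by $\tr_\gamma$. Finitely many of the $\tr_\gamma$ embed $T$ in a Euclidean space, so finitely many of them separate the points of $T(\Lambda)$.
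\medskip

\noindent\emph{Projections.} A \emph{projection} of $\st_{g,n_S,n_R}$ is a $G$-invariant morphism $p:\rep\to T$ whose restriction to $\rep_{bos}$ is the quotient map. It is \emph{tame} if the functions
\[P_\gamma=\tr_\gamma\circ\, p:\ \rep(\Lambda)\to\Lambda_+\cong\R^2,\qquad\gamma\in\pi,\]
are all definable in one o-minimal structure. By \eqref{value}, this is a condition only on the terms of $p$ that are quadratic in the odd variables.

\section{Twist flows}\label{flows}

From now on a \emph{curve} on $\Sigma$ is an isotopy class of simple closed curves that bound neither a disc nor a punctured disc. We use the same letter for a representative in $\pi$. Two curves \emph{cross} if they cannot be made disjoint.

A separating curve $\alpha$ splits $\pi$ as $\pi'*_{\langle\alpha\rangle}\pi''$. A nonseparating one makes $\pi$ an HNN extension of a subgroup $\pi'\ni\alpha$, with a stable letter $b$ such that $b\alpha b^{-1}\in\pi'$. Given $\rho\in\rep(\Lambda)$ and $\tau\in\Lambda_+$, put $a=a_{\rho(\alpha)}(\tau)$. Following \cite{Go86}, let $\tw^\alpha_\tau\rho$ be the representation that agrees with $\rho$ on $\pi'$ and is given by
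\begin{equation}\label{twist}
\gamma\mapsto a\rho(\gamma)a^{-1}\quad(\gamma\in\pi''),\qquad\text{respectively}\qquad b\mapsto\rho(b)a .
\end{equation}
On bodies this is the Fenchel--Nielsen twist, and it does not change the conjugacy classes at the punctures. It defines an action of the additive group $\Lambda_+$ on $\rep(\Lambda)$, which fixes $\rho(\alpha)$ and takes classical representations to classical ones. For each $\gamma\in\pi$, the matrix $(\tw^\alpha_\tau\rho)(\gamma)$ is a Laurent polynomial in $z=e^{\tau/2}$.

The \emph{Dehn flow} of $\alpha$ is
\[\phi^\alpha_s\rho=\tw^\alpha_{s\ell_\alpha(\rho)}\rho,\qquad s\in\R .\]
If $m$ is an even integer, then $a_{\rho(\alpha)}(m\ell_\alpha)=\rho(\alpha)^m$. Hence $\phi^\alpha_m$ is the action of the $m$th power of a Dehn twist along $\alpha$.
\medskip

\noindent\emph{Twist vector fields.} Let $X_\beta$ be the vector field $\frac{d}{d\tau}\tw^\beta_\tau$ on $\rep(\Lambda)$. The Dehn flow of $\beta$ is generated by $\ell_\beta X_\beta$. We also use
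\[Y_\beta=\sinh(\ell_\beta/2)\,X_\beta .\]
By \eqref{spectral} and \eqref{a},
\[\sinh(\ell_\beta/2)\,\frac{d}{d\tau}\Big|_{\tau=0}a_{\rho(\beta)}(\tau)=\pm\tfrac14\big(\rho(\beta)-\rho(\beta^{-1})\big),\]
with a sign independent of $\rho$. It follows from \eqref{twist} and the Leibniz rule that the derivative along $Y_\beta$ of any matrix $\rho(\gamma)$ is a fixed real linear combination of matrices $\rho(\gamma')$, with $\gamma'\in\pi$.

\begin{lemma}\label{laurent}
Let $\alpha,\beta$ be curves, and let $f$ be an even function on $\rep$ with $X_\alpha f=0$ on $\rep(\Lambda)$. For each $\rho\in\rep(\Lambda)$, the function $\tau\mapsto(Y_\beta f)(\tw^\alpha_\tau\rho)$ on $\Lambda_+$ is a Laurent polynomial in $z=e^{\tau/2}$ with coefficients in $\Lambda_+$.
\end{lemma}

\begin{proof}
Write $\rho_\tau=\tw^\alpha_\tau\rho$. Since $df$ is $\Lambda_+$-linear, $f$ is killed by $\tau X_\alpha$ for every $\tau\in\Lambda_+$, so it is invariant under all the maps $\tw^\alpha_\tau$. Therefore
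\[(Y_\beta f)(\rho_\tau)=df_\rho(w_\tau),\qquad w_\tau=d(\tw^\alpha_{-\tau})\big(Y_\beta(\rho_\tau)\big)\in T_\rho\rep(\Lambda).\]
We view $w_\tau$ as a tuple of matrices, one for each generator $\gamma$ of $\pi$. As a function of a variable representation $\rho'$, the matrix $(\tw^\alpha_{-\tau}\rho')(\gamma)$ is a product of factors $\rho'(\gamma')$ and $a_{\rho'(\alpha)}(\pm\tau)$.

At $\rho'=\rho_\tau$, each factor and its derivative along $Y_\beta$ is a Laurent polynomial in $z$. For the factors $\rho'(\gamma')$ this follows from the remark before the lemma. For the others, the projectors in \eqref{a} depend only on the matrix $\rho'(\alpha)$. Its value $\rho_\tau(\alpha)=\rho(\alpha)$ does not depend on $\tau$. So the derivative of a projector is a fixed $\Lambda_+$-linear map applied to the derivative of $\rho'(\alpha)$, which is a Laurent polynomial.

Thus $w_\tau=\sum z^jw_j$, a finite sum. Letting $\tau$ run through $\R$ shows that each $w_j$ lies in $T_\rho\rep(\Lambda)$. Hence $df_\rho(w_\tau)=\sum z^jdf_\rho(w_j)$.
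\end{proof}

\noindent\emph{Classical facts.} We use the following properties of the ordinary Teichm\"uller space $T$ \cite{Ke,Wo}. If $\alpha$ and $\beta$ cross, then $\ell_\beta$ is strictly convex along each orbit of $X_\alpha$. Wolpert's reciprocity law says that $X_\beta\ell_\alpha=\pm X_\alpha\ell_\beta$, where the sign depends only on the conventions for the directions of the twists. Finally, as $\alpha$ runs through all curves, the $X_\alpha$ span every tangent space of $T$, and the $d\ell_\alpha$ span every cotangent space.

\section{Projections of super Teichm\"uller space}\label{proj}

We say that a projection $p$ \emph{commutes with} $\phi^\alpha$ if $p(\phi^\alpha_s\rho)=\phi^\alpha_sp(\rho)$ for all $s\in\R$ and $\rho\in\rep(\Lambda)$. Theorem \ref{main} follows from three lemmas.

\begin{lemma}\label{A}
A tame $\Gamma$-equivariant projection commutes with the Dehn flow of every curve.
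\end{lemma}

\begin{lemma}\label{B}
Let $\alpha$ and $\beta$ be crossing curves. If a projection, tame or not, commutes with $\phi^\alpha$ and $\phi^\beta$, then $P_\alpha=t_\alpha$ and $P_\beta=t_\beta$ on $\rep(\Lambda)$.
\end{lemma}

For $\rho\in\rep(\Lambda)$, let $F_\rho\in\Lambda_+[z^{\pm1}]$ be the Laurent polynomial with $F_\rho(e^{\tau/2})=t_\beta(\tw^\alpha_\tau\rho)$.

\begin{lemma}\label{C}
Outside the three cases listed in Theorem \ref{main}, there are crossing curves $\alpha,\beta$ and a point $\rho\in\rep(\Lambda)$ such that $F_\rho\ne F_\sigma$ for every classical $\sigma$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
In the cases $(0,3,0)$ and $(0,1,2)$ the space $T$ is a point. In the case $(0,0,4)$ there are no odd moduli, and the quotient map is a projection with $P_\gamma=t_\gamma$. These projections are tame and equivariant.

In any other case, suppose that $p$ is tame and $\Gamma$-equivariant. Take $\alpha,\beta,\rho$ from Lemma \ref{C}, and let $\sigma$ be a classical representative of $p(\rho)$. By Lemmas \ref{A} and \ref{B}, the super lengths $\ell_\alpha(\rho)$ and $\ell_\alpha(\sigma)$ have a common value $\ell$, and
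\[F_\rho(e^{s\ell/2})=t_\beta(\phi^\alpha_s\rho)=P_\beta(\phi^\alpha_s\rho)=t_\beta(\phi^\alpha_s\sigma)=F_\sigma(e^{s\ell/2})\qquad(s\in\R).\]
The bodies of $\rho$ and $\sigma$ are conjugate, so $F_\rho-F_\sigma$ is $\eps$ times a real Laurent polynomial. By the display, that polynomial vanishes at all positive numbers. So $F_\rho=F_\sigma$, contrary to Lemma \ref{C}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{A}]
Fix a curve $\alpha$, a point $\rho\in\rep(\Lambda)$, and a classical representative $\sigma$ of $p(\rho)$. Let
\[S=\{s\in\R:\ p(\phi^\alpha_s\rho)=\phi^\alpha_sp(\rho)\}.\]
It is defined by finitely many equations $P_\gamma(\phi^\alpha_s\rho)=t_\gamma(\phi^\alpha_s\sigma)$. The real coordinates of $\phi^\alpha_s\rho$ and $\phi^\alpha_s\sigma$ are polynomials in $s$ and $e^{\pm s\ell_0/2}$, where $\ell_0$ is the body of $\ell_\alpha(\rho)$. So $S$ is definable in the Pfaffian closure of the structure that defines $p$.

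Since $\Gamma$ has finite index, it contains the $m$th power of the Dehn twist along $\alpha$ for some even $m>0$. By equivariance, $S$ is invariant under translation by $m$. It contains $0$, so $S=\R$ by Lemma \ref{periodic}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{B}]
By symmetry it suffices to show that $P_\beta=t_\beta$. Let $\rho\in\rep(\Lambda)$, and let $\sigma$ be a classical representative of $p(\rho)$.

Since $p$ commutes with $\phi^\alpha$, the function $P_\alpha$ is constant along this flow. As $\ell_\alpha$ is invertible, $X_\alpha P_\alpha=0$. Since $p$ commutes with $\phi^\beta$, we have $P_\alpha(\phi^\beta_s\rho)=t_\alpha(\phi^\beta_s\sigma)$. Differentiating at $s=0$ gives
\[\ell_\beta(\rho)\,(X_\beta P_\alpha)(\rho)=\ell_\beta(\sigma)\,(X_\beta t_\alpha)(\sigma).\]
We apply this identity to $\rho_s=\phi^\alpha_s\rho$, whose image under $p$ is represented by $\sigma_s=\phi^\alpha_s\sigma$. Let $h$ be the analytic function on $(2,\infty)$ given by
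\[h(2\cosh(l/2))=\frac{l}{\sinh(l/2)},\]
and write $|t_\beta|=2\cosh(\ell_\beta/2)$, which is $t_\beta$ times a fixed sign. The identity becomes
\begin{equation}\label{key}
h\big(|t_\beta|(\rho_s)\big)\,U(s)=h\big(|t_\beta|(\sigma_s)\big)\,W(s),\qquad U(s)=(Y_\beta P_\alpha)(\rho_s),\quad W(s)=(Y_\beta t_\alpha)(\sigma_s).
\end{equation}

Let $\ell_0$ be the common body of $\ell_\alpha(\rho)$ and $\ell_\alpha(\sigma)$. Put $y=e^{s\ell_0/2}$, and let $\mc E=\R[s,y,y^{-1}]$. This is a ring of analytic functions of $s$, hence an integral domain. For $\ell=\ell_0+\eps\ell_1$ we have $e^{s\ell/2}=y(1+\eps s\ell_1/2)$. So a Laurent polynomial in $e^{s\ell/2}$ over $\Lambda_+$ lies in $\R[y^{\pm1}]+\eps\mc E$. This applies to $|t_\beta|(\rho_s)$ and $|t_\beta|(\sigma_s)$, and by Lemma \ref{laurent} it applies to $U$ and $W$.

The first two of these functions have the same body $c=2\cosh(l/2)\in\R[y^{\pm1}]$, where $l(s)$ is the ordinary length of $\beta$ along the flow. Write
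\[|t_\beta|(\sigma_s)-|t_\beta|(\rho_s)=\eps\,\delta(s),\qquad\delta\in\mc E .\]
We have to show that $\delta=0$. Let $W_0$ be the body of $W$. Dividing \eqref{key} by $h(|t_\beta|(\rho_s))$ gives
\begin{equation}\label{linear}
U-W=\eps\,\delta\,W_0\,\frac{h'(c)}{h(c)}=\eps\,\delta\,W_0\left(\frac1{l\sinh(l/2)}-\frac{c}{c^2-4}\right).
\end{equation}
By the reciprocity law, $W_0$ is a nonzero constant times $\sinh(l/2)\,l'(s)$. The function $l$ is strictly convex, so $W_0\neq0$ and $c$ is not constant. If $\delta\ne0$, then \eqref{linear} shows that $l\sinh(l/2)$ lies in the field of fractions of $\mc E$. This is impossible by Lemma \ref{trans} in the appendix. Thus $\delta=0$, and at $s=0$ we obtain $P_\beta(\rho)=t_\beta(\sigma)=t_\beta(\rho)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{C}]
In each case we choose $\alpha$ and $\beta$, a real point $\rho_0$ with $\rho_0(\alpha)$ diagonal and expanding the first coordinate, and two parabolic cocycles $u,u'$ that vanish on $\alpha$. We then take $\rho\in\rep(\Lambda)$ with body $\rho_0$ and odd part $\xi u+\eta u'$. Thus $\rho(\alpha)\in SL_2(\Lambda_+)$. We may conjugate by a matrix congruent to $1$ modulo $\eps$ to make $\rho(\alpha)$ diagonal, and this leaves the odd part unchanged. The element $a$ in \eqref{twist} is then $\on{diag}(z,z^{-1})\in SL_2(\Lambda_+)$.
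\medskip

\noindent\emph{Positive genus.} Take $\alpha=a_1$ and $\beta=b_1$, with $b_1$ as the stable letter. Then $F_\rho(z)=t(\rho(\beta)a)$. By \eqref{element}, its constant term is $-w_1w_2$, where $w$ is the odd part of $\rho(\beta)$. In particular $F_\sigma$ has no constant term when $\sigma$ is classical.

For any $v\in V$ there is a parabolic cocycle with $u(\alpha)=0$ and $u(\beta)=v$. Indeed, these values define a cocycle on the free group $\langle a_1,b_1\rangle$. The matrix $B=\rho_0([a_1,b_1])$ does not have the eigenvalue $1$. It is hyperbolic unless $\Sigma$ is a torus with one puncture, and that puncture is NS because $n_R$ is even. So $u([a_1,b_1])=(B-1)v_0$ for some $v_0\in V$. Set $u(\gamma)=(\rho_0(\gamma)-1)v_0$ on all the other generators. This respects the relation of $\pi$, and it is parabolic.

Choose $u,u'$ in this way with $u(\beta)=(1,0)$ and $u'(\beta)=(0,1)$. Then $w=(\xi,\eta)$, and the constant term of $F_\rho$ is $-\eps\ne0$.
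\medskip

\noindent\emph{Genus zero.} Here $n\ge4$ and $n_S+n_R/2\ge3$. Set aside two Ramond punctures if $n_R>0$, and two NS punctures otherwise. Divide the remaining punctures into blocks, each consisting of one NS puncture or of two Ramond punctures. There are at least two blocks. We can therefore choose the generators of $\pi$ so that the punctures set aside are $c_k,c_{k+1}$, and so that each of the sets $\{c_1,\dots,c_{k-1}\}$ and $\{c_{k+2},\dots,c_n\}$ contains a block. Then
\begin{equation}\label{span}
V_1+\dots+V_{k-1}=V=V_{k+2}+\dots+V_n .
\end{equation}
Take $\alpha=c_1\cdots c_k$ and $\beta=c_kc_{k+1}$. These are curves, and they cross because the partitions of the punctures that they define are not nested.

Let $v\in V_k$. As the values $u(c_j)\in V_j$ vary for $j<k$, the vector $u(c_1\cdots c_{k-1})$ runs through
\[\sum_{j<k}\rho_0(c_1\cdots c_{j-1})V_j=\sum_{j<k}V_j=V.\]
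So we can arrange that $u(c_k)=v$ and $u(\alpha)=0$. Setting $u(c_j)=0$ for $j>k$ gives a parabolic cocycle on $\pi$. In the same way, for $v'\in V_{k+1}$, the second equality in \eqref{span} gives a parabolic cocycle with $u'(c_{k+1})=v'$ and $u'(c_j)=0$ for $j\le k$.

We now have $\rho(c_k)=e(\xi v)A$ and $\rho(c_{k+1})=e(\eta v')A'$, with $A,A'\in SL_2(\Lambda_+)$. Multiplying the matrices \eqref{element} gives
\begin{align*}
F_\rho(z)&=t\big(\rho(c_k)\,a\,\rho(c_{k+1})\,a^{-1}\big)\\
&=\tr(AaA'a^{-1})+\eps\langle v',A'a^{-1}v\rangle-\eps\langle v,Aav'\rangle\\
&=\tr(AaA'a^{-1})-\eps\,\langle v,(Aa+aA'^{-1})v'\rangle .
\end{align*}
The first term is even in $z$ and the second is odd. For a classical $\sigma$ only a term of the first kind occurs. It remains to make the second term nonzero at $z=1$. In that term $A$ and $A'$ may be replaced by their bodies.

If the two punctures are NS, then $v$ and $v'$ are arbitrary, and $A+A'^{-1}\neq0$ because its trace is $-4$. If they are Ramond, then $Av=v$ and $A'v'=v'$, so the term equals $-2\eps\langle v,v'\rangle$. This is nonzero for $v,v'\ne0$, since the lines $V_k$ and $V_{k+1}$ are different.
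\end{proof}

\noindent\emph{Projections with poles.} Nothing is gained by allowing $p$ to be defined only over a nonempty $\Gamma$-invariant definable open subset of $T$, as a rational projection would be. By Lemma \ref{periodic} such a subset is invariant under all Dehn flows. Their generators span the tangent spaces of the connected manifold $T$, so the subset is $T$.
\medskip

\noindent\emph{Super Ptolemy transformations.} Let $n>0$. Penner and Zeitlin \cite{PZ} decorate a representation by assigning equivariantly to each cusp of the universal cover a vector in the special light cone, which is the adjoint orbit under $G$ of a nilpotent element of $\mathfrak{sl}_2$. An ideal triangulation $\Delta$ then gives an even coordinate $\lambda_e$ for each edge and an odd coordinate for each triangle. A flip changes the $\lambda_e$ by Ptolemy's relation with a nilpotent correction.

\begin{corollary}\label{ptolemy}
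Exclude the three cases of Theorem \ref{main}. Suppose we are given even functions $\lambda^\Delta_e$ on decorated super Teichm\"uller space, for all $\Delta$ and $e\in\Delta$, which are permuted by $\Gamma$, agree with $\lambda_e$ modulo nilpotents, and are definable on $\Lambda$-points in one o-minimal structure. Then they cannot transform by the classical Ptolemy rule under all flips.
\end{corollary}

\begin{proof}
If they did, they would be the $\lambda$-lengths of a $\Gamma$-equivariant morphism to the ordinary decorated Teichm\"uller space, which maps to $T$. Every point $\rho$ of $\rep$ has a canonical decoration, by the logarithms of the unipotent matrices $\rho(c)^2$, where $c$ runs through the consistently oriented loops around the cusps. The composite $\rep\to T$ is an equivariant projection. The canonical decoration is semialgebraic, and so are the ordinary traces as functions of the ordinary $\lambda$-lengths. So this projection is tame, which contradicts Theorem \ref{main}.
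\end{proof}

\noindent\emph{An explicit projection.} Although no projection matches all the traces $t_\gamma$, one can match them in the sense of least squares.

\begin{proposition}\label{series}
The series
\[E(x,\rho)=\sum_{\gamma}e^{-\tr_\gamma(x)^2}\big(t_\gamma(\rho)-\tr_\gamma(x)\big)^2,\]
taken over all curves $\gamma$, is a smooth even function on $T\times\rep$. There is a unique projection $p$ with $(\partial_xE)(p(\rho),\rho)=0$. It is equivariant under the full stabilizer of the spin structure.
\end{proposition}

\begin{proof}
Let $|\gamma|$ be the least word length in the conjugacy class of $\gamma$. The number of curves with a given $|\gamma|$ grows at most exponentially. So does each derivative of each coefficient of $t_\gamma$ and $\tr_\gamma$, uniformly on compact sets. Simple closed geodesics avoid fixed neighborhoods of the cusps, so on a compact subset of $T$ we have $\ell_\gamma\ge\kappa|\gamma|$ for some $\kappa>0$. The weight $e^{-\tr_\gamma^2}$ is then at most $\exp(-e^{\kappa|\gamma|})$, and the series converges with all its derivatives.

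At a real point $\rho_0$, the function $E(\cdot,\rho_0)$ has a critical point at $x=[\rho_0]$. Its Hessian there is $2\sum e^{-\tr_\gamma^2}(d\tr_\gamma)^2$, which is positive definite because the $d\ell_\gamma$ span the cotangent space. The implicit function theorem gives a unique solution $p:\rep\to T$ extending the quotient map. Since $E$ is invariant under $G$ and under the stabilizer of the spin structure, uniqueness gives the remaining assertions.
\end{proof}

\section{Picture-changing gauges}\label{gauges}

We now work with compact Riemann surfaces. A spin curve of type $(g,n_S,n_R)$ is a curve $C$ with distinct points $p_1,\dots,p_n$ and a line bundle $L$ with $L^2\cong K_C(P_R)$, where $P_R$ is the sum of the Ramond points. Fix an even integer $m\ge4$, and let $SM$ be a connected component of the moduli space of spin curves with a symplectic basis of $H_1(C,\Z/m)$. It is a manifold and carries a universal curve. A gauge at any other level, or without a level structure, pulls back to such a space.

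The picture numbers at the punctures determine integers $q_j$, and we put
\[\mc F=K_C\otimes L\Big(\sum q_jp_j\Big),\qquad N=\deg\mc F-g+1 .\]
In the canonical pictures $q_j=1$ at the NS punctures and $q_j=0$ at the Ramond punctures. Then $H^0(C,\mc F)$ is the odd cotangent space of supermoduli space, and $N=2g-2+n_S+n_R/2$. The argument below allows any $q_j$.

A \emph{PCO gauge} is a continuous section $D$ over $SM$ of the $N$th relative symmetric power of the universal curve. It has a \emph{spurious singularity} at the points where
\begin{equation}\label{spurious}
H^0(C,\mc F(-D))\ne0 .
\end{equation}
In the canonical pictures, this says that the gravitino modes supported on $D$ do not span the odd tangent space. The bundle $\mc F(-D)$ has degree $g-1$, so \eqref{spurious} means that it lies on the theta divisor $\Theta\subset\on{Pic}^{g-1}(C)$.

\begin{example}\label{genustwo}\normalfont
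Let $g=2$ and $n=0$. The level structure labels the Weierstrass points $w_1,\dots,w_6$. If $L=\mc O(w_1)$ is odd, take $D=w_2+w_3$. If $L=\mc O(w_1+w_2-w_3)$ is even, take $D=w_1+w_4$. In both cases $\mc F(-D)$ is an even theta characteristic, and in genus two these have no sections. So these gauges have no spurious singularities.
\end{example}

\noindent\emph{A test family.} Let $g\ge3$, and let $B$ be the moduli space of curves $C$ with a level $m$ structure, a point $p$, and a unit tangent vector $v$ at $p$. It is a classifying space for the level $m$ subgroup of the mapping class group of a genus $g$ surface with one boundary circle. Let $H$ be the local system $H_1(C,\Z)$, and let $\lambda\in H^2(B,\Q)$ be the first Chern class of the Hodge bundle. We need two known results.

\begin{enumerate}
\item[(a)] $\dim H^1(B,H\otimes\Q)=1$. This is a case of \cite[Proposition 5.2]{Ha}.
\item[(b)] $\lambda^k\neq0$ in $H^{2k}(B,\Q)$ for $k\le g/3$. Indeed, all powers of $\lambda$ are nonzero in the stable cohomology of the mapping class groups \cite{Mi,Mo}. The stabilization maps from genus $g$ on are surjective on homology in degrees at most $2g/3$ \cite[Theorem 1.1]{Wa}. Finally, restriction to a subgroup of finite index is injective on rational cohomology.
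\end{enumerate}

\begin{lemma}\label{theta}
For every continuous section $\sigma$ of $\on{Pic}^{g-1}$ over $B$, there is a rational number $x$ with
\[\sigma^*[\Theta]=\big(\tfrac12-6x^2\big)\lambda .\]
In particular, $\sigma^*[\Theta]$ is a nonzero multiple of $\lambda$.
\end{lemma}

\begin{proof}
The level structure provides a theta characteristic $\vartheta$ over $B$, and we use it to identify $\on{Pic}^{g-1}$ with the relative Jacobian $J$. Let $\nu=\sigma\otimes\vartheta^{-1}$ and $\nu_0=K_C^{-1}((2g-2)p)$, both viewed as sections of $J$.

Along a family of line bundles of degree $g-1$, the bundle $\mc O(\Theta)$ pulls back to the inverse of the determinant of cohomology. Suppose the family has class $\mu K_C+bp$. Grothendieck--Riemann--Roch, together with Mumford's relation $\kappa_1=12\lambda$ \cite{Mu}, shows that $[\Theta]$ pulls back to $-(6\mu^2-6\mu+1)\lambda$ plus a multiple of the class of the cotangent line at $p$. The latter vanishes on $B$, because $v$ trivializes that line. Taking $\mu=\frac12$ and $\mu=-\frac12$, we see that $[\Theta]$ pulls back to $\frac12\lambda$ along the zero section and to $-\frac{11}2\lambda$ along $\nu_0$.

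Put $\theta=[\Theta]-\frac12\lambda\in H^2(J,\Q)$, so that $\nu_0^*\theta=-6\lambda$. The divisor $\Theta\subset J$ is symmetric, and $\theta$ vanishes on the zero section. By the theorem of the cube, multiplication by an integer $j$ on $J$ pulls $\theta$ back to $j^2\theta$.

Since $J=(H\otimes\R)/H$, a continuous section of $J$ has a class in $H^1(B,H)$, and two sections with the same class are homotopic. The class of $\nu_0$ is not torsion, because $\nu_0^*\theta\ne0$ by (b). By (a), there are integers $j\neq0$ and $j'$ such that $j\nu$ is homotopic to $j'\nu_0$. Hence $\nu^*\theta=-6x^2\lambda$ with $x=j'/j$, which is the formula. The coefficient is nonzero because $12$ is not a square in $\Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pco}]
We map $B$ to $SM$ by placing all the punctures near $p$. Let $\iota$ be the injectivity radius at $p$ of the hyperbolic metric of $C$, and put $p_j=\exp_p(j\iota v/(n+1))$. These points are distinct and vary continuously over $B$. Write $n_R=2r$. The bundle $\mc O(P_R-2rp)$ has a continuously varying square root $\mc N$, namely the point $\frac12\sum\int_p^{p_j}$ of the Jacobian. Here the sum is over the Ramond points, and the integrals are taken along the geodesic through $v$.

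The square roots of $K_C(P_R)$ are the bundles $\vartheta\otimes\mc N(rp)$, with $\vartheta$ a theta characteristic. Each theta characteristic on one fiber extends over $B$, since $m$ is even. The component $SM$ covers the connected moduli space of $n$-pointed curves with level $m$ structure. So a suitable choice of $\vartheta$ gives a continuous map $B\to SM$.

Let $D_1,\dots,D_k$ be PCO gauges, with $1\le k\le g/3$. They define continuous sections $\sigma_i=\mc F(-D_i)$ of $\on{Pic}^{g-1}$ over $B$. The class $\sigma_i^*[\Theta]$ restricts to zero on the open set $U_i\subset B$ where $D_i$ has no spurious singularity. If the $U_i$ covered $B$, the product of these $k$ classes would vanish. By Lemma \ref{theta} the product is a nonzero multiple of $\lambda^k$, which is nonzero by (b). So some point of $B$ lies in none of the $U_i$, and its image in $SM$ is a common spurious singularity.
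\end{proof}

\section{Appendix}

Here we prove the statement that was used at the end of the proof of Lemma \ref{B}.

\begin{lemma}\label{trans}
Let $\ell_0>0$ and $y=e^{s\ell_0/2}$. Let $c\in\R[y^{\pm1}]$ be nonconstant, with $c>2$ for all real $s$, and define $l(s)>0$ by $c=2\cosh(l/2)$. Then $l\sinh(l/2)$ is not a rational function of $s$ and $y$.
\end{lemma}

\begin{proof}
After replacing $s$ by $-s$ if necessary, the highest power of $y$ in $c$ is $y^d$ with $d>0$. Let $\mc K$ be the field of convergent real Laurent series in $1/y$, viewed as germs of functions at $s=+\infty$. The germ $s=(2/\ell_0)\log y$ is transcendental over $\mc K$.

The germ $e^{l/2}=\frac12(c+\sqrt{c^2-4})$ is $y^d$ times a convergent power series in $1/y$ with positive constant term. Therefore $w=\sinh(l/2)$ is a nonzero element of $\mc K$, and
\[l=d\,\ell_0\,s+f,\qquad f\in\mc K .\]
Suppose that $lw\in\R(y)(s)$. The polynomial $(d\,\ell_0\,w)s+fw\in\mc K[s]$ is then a quotient of two polynomials over the subfield $\R(y)$. By Euclidean division its coefficients lie in $\R(y)$, so $f\in\R(y)$.

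On the other hand, $e^{f/2}=y^{-d}e^{l/2}$ is algebraic over $\R(y)$. A nonconstant rational function has a pole on the Riemann sphere, where its exponential has an essential singularity. So $f$ is constant. Then $l=d\,\ell_0\,s+f$ for large $s$, and hence for all real $s$ by analyticity. This contradicts $l>0$.
\end{proof}

\end{document}
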